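\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,lmodern,hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\numberwithin{equation}{section}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}
\newtheorem{cor}[theo]{\indent Corollary}

\title{A short proof of the scaling limits of the one dimensional forest fire
process with non instantaneous propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

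\begin{document}
\maketitle

\begin{abstract}
On each site of $\zz$, let trees grow at rate $1$, be struck by lightning at rate
$\la$ and, once burning, pass the fire to their neighbors and disappear at rate
$\pi$. Le Cousin proved that this process has three kinds of scaling limits as
$\la\to0$ and $\pi\to\infty$. We give a short and self-contained proof of this
result. We record only the interval burnt by each match. Every subsequential limit of
these intervals obeys three geometric rules, and these rules have at most one
solution. The fast and intermediate regimes are covered by the same argument, and the
slow regime follows directly from the same estimates.
\end{abstract}

\tableofcontents

\section{Introduction}
We describe the model, review earlier work and explain where our proof departs from
the existing one.

\subsection{The discrete model}
\begin{defin}
Let $\la\in(0,1)$ and $\pi\geq1$. Each site of $\zz$ carries three Poisson processes:
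\emph{seeds} (rate $1$), \emph{matches} (rate $\la$) and a \emph{clock} (rate $\pi$).
All of them are independent. The $(\la,\pi)$-forest fire process
$(\eta^{\la,\pi}_t(i))_{t\geq0,i\in\zz}$, or $(\la,\pi)$-FFP, takes the values $0$
(vacant), $1$ (occupied) and $2$ (burning). At time $0$ every site is vacant. A seed
turns a vacant site into an occupied one, and a match turns an occupied site into a
burning one. When the clock of a burning site rings, that site becomes vacant and its
occupied neighbors start to burn. There is no other transition.
\end{defin}

The sites which receive no seed before a given time cut $\zz$ into finite blocks that
do not interact, so the process is well defined. The \emph{cluster} $C(\eta,i)$ is the
largest interval of occupied sites containing $i$. It is empty if $\eta(i)\neq1$.

\subsection{Motivation and references}
The model goes back to Henley \cite{h} and to Drossel and Schwabl \cite{ds}, who
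proposed it as an instance of self-organized criticality.

\subsubsection*{Forest fire on $\zz$}
Most rigorous work assumes that a match destroys its cluster at once. In that setting,
van den Berg and J\'arai \cite{vdbj} showed that the density of vacant sites is of
order $1/\log(1/\la)$, and Brouwer and Pennanen \cite{bp} estimated the law of small
clusters. Delays in the propagation are studied by Bhattacharya and Volkov \cite{bv}
for another model, on the half-line with ignition at the origin only.

\subsubsection*{Scaling limits}
Bressaud and Fournier found the scaling limit for instantaneous propagation \cite{bf}
and extended it to renewal seeds and matches \cite{bfnew}. Le Cousin \cite{lc} treated
finite $\pi$ and obtained Theorems \ref{thp} and \ref{thinf} below. We know of no
other proof of these theorems. The proof in \cite{lc} restricts both processes to a
box and follows them together through all ignitions and extinctions, once for each
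regime. It uses auxiliary forest fire processes to describe the barrier left by a
small fire and the effect of large fires hitting this barrier alternately from both
sides.

\subsubsection*{Main idea of the present paper}
We do not follow the discrete process in time. A match burns an interval and leaves
above it a space-time region, its \emph{shadow}, where the forest has not yet
recovered. We take a subsequential limit of the rescaled intervals and check three
rules: a fire does not cross a shadow, it stops only on touching one, and the height
of its own shadow is the age of the forest where the match fell. A deterministic
argument shows that the rules have at most one solution. The limit process of
\cite{lc} obeys them too, and convergence follows.

The rules locate the end of a fire only on the macroscopic scale. When a fire meets a
recently burnt zone, any vacant site slightly inside that zone will stop it, so we
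never need to know the configuration at the edge of the zone. This is why the study of
alternating fires \cite[Sections 8.3 and 9.3]{lc} has no counterpart here. We use no
auxiliary forest fire process and no restriction of the dynamics to a box.

Several ingredients are borrowed, although everything is proved below. The scales and
the coupling of the matches come from \cite{bf}. The bound of order $\pi^{-2}$ on
returning fires in Lemma \ref{prop} adapts \cite[Section 4.1]{lc}. The staircases of
matches in Section \ref{generic} and the dichotomy in Lemma \ref{wall} are taken from
\cite[Sections 3.2 and 5]{lc}, which builds on the localization arguments of
\cite{bf,bfnew}. Compactness followed by uniqueness is a classical scheme, and segments
that grow until they hit an earlier trace are familiar from Gilbert tessellations, see
\cite{ss}. Our contribution is the characterization by shadows and its use to identify
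the limit.

\subsection{Plan of the paper}
Section \ref{results} states the theorems. Section \ref{limit} is deterministic and
characterizes the limit process. Section \ref{estimates} contains all the
probabilistic estimates on the discrete process, and Section \ref{loc} shows that
distant matches play no role. The slow regime is treated in Section \ref{slow}, and the
other two in Section \ref{fast}. We do not return to the bounds on the cluster-size
distribution that \cite{lc} deduces from the convergence.

\section{Main results}\label{results}
\subsection{Notation, scales and relevant quantities}
Put
\[a=\log(1/\la),\qquad n=\Big\lfloor\frac1{\la a}\Big\rfloor,\qquad
m=\Big\lfloor\frac1{\la a^2}\Big\rfloor,\qquad v=a\pi.\]
Time is accelerated by $a$ and space is contracted by $n$. All limits are taken along
an arbitrary sequence with $\la\to0$ and $\pi\to\infty$, in one of the regimes
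\begin{itemize}
\item $\cR(p)$, $p\in[0,\infty)$: $n/v\to p$ (fast if $p=0$, intermediate if $p>0$);
\item $\cR(\infty,z_0)$, $z_0\in[0,1]$: $n/v\to\infty$ and $a^{-1}\log\pi\to z_0$ (slow).
\end{itemize}
We write $g\approx\la^{-z}$ when $a^{-1}\log g\to z$. Thus $n\approx\la^{-1}$ and
$m\approx\la^{-1}$. For $C\subset\zz$ let $\ell(C)=1\wedge a^{-1}\log(|C|\vee1)$.

Let $K^{\la,\pi}_t(x)$ be the proportion of occupied sites, at time $at$, among the
$2m+1$ sites within distance $m$ of $\lfloor nx\rfloor$. The quantities of interest
are
\begin{gather*}
D^{\la,\pi}_t(x)=\tfrac1n\,C(\eta^{\la,\pi}_{at},\lfloor nx\rfloor),\qquad
W^{\la,\pi}_t(x)=\ell\big(C(\eta^{\la,\pi}_{at},\lfloor nx\rfloor)\big),\\
Z^{\la,\pi}_t(x)=1\wedge\frac{-\log(1-K^{\la,\pi}_t(x))}{a},
\end{gather*}
where a rescaled cluster is identified with its convex hull. Intervals are compared
with $\bdelta([b,c],[b',c'])=|b-b'|+|c-c'|$ and $\bdelta([b,c],\emptyset)=c-b$. When
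comparing with an interval containing $x$, the last convention amounts to replacing
$\emptyset$ by $\{x\}$.

Throughout, $\pi_M$ is a Poisson measure on $\rr\times[0,\infty)$ with Lebesgue
intensity, and $(X_k,T_k)_{k\geq1}$ is an enumeration of its \emph{marks}. We couple
it with the discrete process by letting the $k$th match fall at time $aT_k$ on the
site
\[i_k=\lfloor X_k/(\la a)\rfloor.\]
This produces independent Poisson processes of rate $\la$, and $i_k/n\to X_k$. Seeds
and clocks are independent of $\pi_M$.

\subsection{Main results when $p\in[0,\infty)$}
Let
\[\theta_k(x)=T_k+p|x-X_k|.\]
This is the time at which the $k$th fire reaches $x$ if nothing stops it.

\begin{defin}\label{lffp}
A LFFP$(p)$ is a nonnegative process $(Z_t(x),H_t(x),F_t(x))_{t\geq0,x\in\rr}$, with
$Z$ and $H$ c\`adl\`ag in $t$, such that a.s., for all $t$ and $x$,
\begin{align*}
Z_t(x)&=\int_0^t{\bf1}_{\{Z_s(x)<1\}}\,ds-\sum_{s\leq t}(F_s(x)\wedge1),\\
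H_t(x)&=\int_0^tZ_{s-}(x){\bf1}_{\{Z_{s-}(x)<1\}}\,\pi_M(\{x\}\times ds)
-\int_0^t{\bf1}_{\{H_s(x)>0\}}\,ds,\\
F_t(x)&=\#\{k\geq1:\ x\in J_k,\ \theta_k(x)=t\}.
\end{align*}
Here a point $(y,s)$ with $s>0$ is called \emph{ripe} if $Z_{s-}(y)=1$ and
$H_{s-}(y)=0$, and $J_k$ is the set of all $x$ such that $(y,\theta_k(y))$ is ripe for
every $y$ between $X_k$ and $x$, both included. We put $D_t(x)=[L_t(x),R_t(x)]$, where
\begin{align*}
L_t(x)&=\sup\{y\leq x:Z_t(y)<1\text{ or }H_t(y)>0\},\\
R_t(x)&=\inf\{y\geq x:Z_t(y)<1\text{ or }H_t(y)>0\}.
\end{align*}
\end{defin}

This is the definition of \cite[Section 2.3]{lc}, with the Poisson integral defining
$F$ written as a count of marks.

\begin{theo}\label{thp}
Let $p\in[0,\infty)$. There is a.s.\ a unique LFFP$(p)$. In the regime $\cR(p)$, for
all $x\in\rr$, $t\geq0$ and $T>0$, the following tend to $0$ in probability:
\begin{enumerate}
\item $\int_0^T\big[\,|Z^{\la,\pi}_s(x)-Z_s(x)|
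+\bdelta(D^{\la,\pi}_s(x),D_s(x))\big]\,ds$;
\item $|Z^{\la,\pi}_t(x)-Z_t(x)|+\bdelta(D^{\la,\pi}_t(x),D_t(x))$;
\item $|W^{\la,\pi}_t(x)-Z_t(x)|$.
\end{enumerate}
\end{theo}

\subsection{Main results for $p=\infty$}
The limit process of \cite[Section 2.4]{lc} is explicit.

\begin{defin}
Let $z_0\in[0,1]$. The LFFP$(\infty,z_0)$ is given, for $t\geq T_k$, by
$Y_t(X_k)=(2T_k-t)^+$ if $T_k<z_0$ and $Y_t(X_k)=1$ if $T_k\geq z_0$. In all other
cases $Y_t(x)=0$. We put $D_t(x)=\{x\}$ for $t<1$ and, for $t\geq1$,
\[D_t(x)=\big[\sup\{y\leq x:Y_t(y)>0\},\ \inf\{y\geq x:Y_t(y)>0\}\big].\]
\end{defin}

\begin{theo}\label{thinf}
Let $z_0\in[0,1]$. In the regime $\cR(\infty,z_0)$, for all $x\in\rr$, $t\geq0$ and
$T>0$, both $\int_0^T\bdelta(D^{\la,\pi}_s(x),D_s(x))\,ds$ and
$\bdelta(D^{\la,\pi}_t(x),D_t(x))$ tend to $0$ in probability.
\end{theo}

The coupling does not depend on $(x,t)$. Hence both theorems give joint convergence in
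law for finitely many positions, or finitely many space-time points, which is how they
are stated in \cite{lc}.

\section{Characterization and uniqueness of the limit process}\label{limit}
In this section $p\in[0,\infty)$. We regard the empty initial state as the result of a
fire with index $0$, and set $\theta_0\equiv0$.

\subsection{Generic marks and walls}\label{generic}
The following properties hold a.s., and we fix marks that satisfy them. Bounded sets
contain finitely many marks. The $X_k$ are distinct and are not integers. Each strip
$\rr\times(s,t)$, $0\leq s<t$, contains marks arbitrarily far to the left and to the
right. Finally, the numbers $1$, $(T_k)_{k\geq1}$ and, if $p>0$, $(pX_k)_{k\geq1}$ are
linearly independent over $\qq$, since each rational relation defines a Lebesgue null
set.

Let $V$ be the $\qq$-linear span of the $T_k$ and the $pX_k$. By linear independence,
\begin{equation}\label{gen}
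1\notin V,\qquad \theta_j(X_k)\neq\theta_l(X_k)\ \text{ if }j\neq l,\qquad
\theta_j(X_k)+\theta_l(X_k)\neq2T_k\ \text{ if }j,l\neq k.
\end{equation}
Call $x$ a \emph{crossing point} if $\theta_j(x)=\theta_k(x)$ for some $j\neq k$. By
\eqref{gen}, this forces $p>0$ and $j,k\geq1$, and $x$ lies strictly between $X_j$ and
$X_k$. Moreover no $X_l$ is a crossing point. A \emph{node} is a crossing point or one
of the $X_l$. If $x$ is a node then $px\in V$, so that $\theta_j(x)\in V$ for all $j$.

\medskip

The \emph{walls} are the vertical segments
\[\{w\}\times[0,\tfrac23)\quad(w\in\zz),\qquad
\{X_k\}\times(T_k,T_k+\tfrac13)\quad(T_k>\tfrac12).\]
No mark lies on a wall. Let $E_l=[l/8,(l+1)/8]$. A \emph{pyramid} is a set
\[\Delta=\bigcup_{l=0}^L(u_l,w_l)\times E_l,\qquad u_0<\dots<u_L<w_L<\dots<w_0,\]
each of whose \emph{sides} $\{u_l\}\times E_l$ and $\{w_l\}\times E_l$ is contained in
a wall. Every bounded subset of $\rr\times[0,\infty)$ lies in a pyramid: choose the
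sides from the top down, using marks with $(l-1)/8<T_k<l/8$ when $l\geq5$ and integers
when $l\leq4$. If $(x,t)\in\Delta$ then $\{x\}\times[0,t]\subset\Delta$. A path along
which time does not increase can leave $\Delta$ only through a side.

\subsection{Admissible families}
A \emph{family} is a sequence $(I_k,h_k)_{k\geq0}$ with the following properties. We
have $I_0=\rr$, and for $k\geq1$, $I_k$ is a closed interval containing $X_k$, possibly
unbounded. The \emph{height} $h_k$ belongs to $[0,1]$, and $h_k=1$ whenever $I_k$ is
not a point.

If $I_k=\{X_k\}$, we count $X_k$ as an endpoint and put $I_k^*=I_k$. Otherwise $I^*_k$
is the interior of $I_k$. The \emph{shadow} and the \emph{closed shadow} of $k$ are
\begin{align*}
S_k&=\{(x,t):x\in I_k^*,\ 0<t-\theta_k(x)<h_k\},\\
\bS_k&=\{(x,t):x\in I_k,\ 0\leq t-\theta_k(x)\leq h_k\}.
\end{align*}
For $t>0$, the \emph{age} of the forest at $(x,t)$ is
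\[\zeta(x,t)=1\wedge\inf\{t-\theta_j(x):\ j\geq0,\ x\in I_j,\ \theta_j(x)<t\}.\]
We call $(x,t)$ \emph{regular} if $x$ is not an endpoint of any $I_j$ with
$\theta_j(x)<t$.

\begin{defin}
A family is \emph{admissible} if, for all $k\geq1$:
\begin{enumerate}[label={\rm(A\arabic*)}]
\item if $x$ is interior to $I_k$, then $(x,\theta_k(x))$ lies in no shadow and on no
wall;
\item if $x\in\rr$ is an endpoint of $I_k$, then $(x,\theta_k(x))\in\bS_j$ for some
$j\neq k$;
\item if $(X_k,T_k)$ is regular, then $h_k=\zeta(X_k,T_k)$.
\end{enumerate}
\end{defin}

Rule (A1) alone implies that, for every pyramid $\Delta$ and every $k\geq1$,
\begin{equation}\label{pyr}
\text{if $x\in I_k$ and $(x,\theta_k(x))\in\Delta$, the segment from this point to
$(X_k,T_k)$ lies in $\Delta$.}
\end{equation}
In particular, under (A1) \emph{a bounded set meets finitely many closed shadows}. We
refer to this as local finiteness.

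\begin{lem}\label{struct}
An admissible family has the following properties, for all $k\geq1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The endpoints of $I_k$ are nodes and $(X_k,T_k)$ is regular. Hence
$h_k=\zeta(X_k,T_k)\in V\cup\{1\}$.
\item If $h_k=1$, then $X_k$ is interior to $I_k$.
\item If $x$ is a node and $(x,\theta_k(x))\in\bS_j$ with $j\neq k$, then every
neighborhood of $x$ contains a point $y$ such that $(y,\theta_k(y))\in S_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x$ be an endpoint of some interval of the family, and not a crossing point.
Among the indices $k$ such that $x$ is an endpoint of $I_k$, take the one with the
smallest $\theta_k(x)$. We claim that $x=X_k$. This shows that endpoints are nodes. It
also shows that $X_k$ can be an endpoint of $I_j$ only if $\theta_j(X_k)\geq T_k$,
which is the regularity of the marks.

Suppose for instance that $x>X_k$. By (A2) there is $j\neq k$ with $x\in I_j$ and
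$0<\theta_k(x)-\theta_j(x)\leq1$. By minimality $x$ is interior to $I_j$, so $h_j=1$.
Immediately to the left of $x$, the function $\theta_k-\theta_j$ is affine and
nondecreasing. If it is constant there, its value belongs to $V$ and so differs from
$1$. In both cases $(y,\theta_k(y))\in S_j$ for $y<x$ close to $x$, which contradicts
(A1).

(ii) If $X_k$ is an endpoint, (A2) gives $j\neq k$ with $X_k\in I_j$ and
$0\leq T_k-\theta_j(X_k)\leq1$. Both inequalities are strict by \eqref{gen}, so
$h_k<1$ by (i).

(iii) Let $d=\theta_k(x)-\theta_j(x)\in V\cap[0,h_j]$. If $0<d<h_j$, take
$y\in I_j^*$ close to $x$. If $d=0$, then $x$ is strictly between $X_k$ and $X_j$, and
we move it slightly towards $X_j$. Finally $d=h_j$ is impossible. Indeed $1\notin V$,
while if $h_j<1$ then $x=X_j$ and $h_j=T_j-\theta_l(X_j)$ for some $l\neq j$, so that
$d=h_j$ contradicts the last part of \eqref{gen}.
\end{proof}

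\begin{prop}\label{unique}
There is at most one admissible family.
\end{prop}

\begin{proof}
Let $(I_k,h_k)$ and $(I'_k,h'_k)$ be admissible. By Lemma \ref{struct}(i), it is enough
to show that the intervals agree. If the right endpoints of $I_k$ and $I_k'$ differ and
$x$ is the one closer to $X_k$, call $(x,\theta_k(x))$ a \emph{disagreement}. Do the
same with left endpoints. Suppose that there is a disagreement, and take a pyramid
$\Delta$ containing it. By \eqref{pyr}, $\Delta$ contains finitely many disagreements.
Let $(x,t)$, with $t=\theta_k(x)$, be an earliest one. By symmetry we assume that $x$
is the right endpoint of $I_k$ and that $I'_k$ extends beyond $x$. Then $x$ is interior
to $I'_k$ by Lemma \ref{struct}(ii).

If $(y,\theta_j(y))\in\Delta$ and $y$ belongs to exactly one of $I_j$ and $I_j'$, then
the segment from this point to $(X_j,T_j)$ contains another point which is a
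disagreement. It lies in $\Delta$ by \eqref{pyr}. Therefore
\begin{equation}\label{early}
\theta_j(y)\geq t,\quad\text{with strict inequality if }p>0.
\end{equation}
By Lemma \ref{struct}(i), it follows that $h_j=h'_j$ for all marks in $\Delta$ with
$T_j\leq t$.

By (A2), $(x,t)\in\bS_j$ for some $j\neq k$. We have $\theta_j(x)\leq t$, with strict
inequality if $p=0$. Thus $x\in I'_j$ by \eqref{early}. Also $h_j=h'_j$, because either
$j=0$ or the mark $j$ lies in $\Delta$. Hence $(x,t)\in\bS{}'_j$. Since $x$ is a node
and is interior to $I_k'$, Lemma \ref{struct}(iii) contradicts (A1) for the second
family.
\end{proof}

\subsection{Application to the LFFP$(p)$}
\begin{prop}\label{equiv}
If $(Z,H,F)$ is a LFFP$(p)$, then $I_k=\overline{J_k\cup\{X_k\}}$ and
$h_k=Z_{T_k-}(X_k)$, $k\geq1$, define an admissible family. Conversely, if an
admissible family exists, there is exactly one LFFP$(p)$.
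\end{prop}

\begin{proof}
{\bf Step 1.} Consider a LFFP$(p)$ and put $J_0=\rr$. The first two equations of
Definition \ref{lffp} give
\begin{equation}\label{Z}
Z_t(x)=1\wedge\min\{t-\theta_j(x):\ j\geq0,\ x\in J_j,\ \theta_j(x)\leq t\},
\end{equation}
and show that $H$ vanishes except that
\begin{equation}\label{H}
H_t(X_k)=(T_k+h_k-t)^+\quad\text{if }h_k<1\text{ and }t\geq T_k.
\end{equation}
Also, $J_k$ is empty if $h_k<1$, and is an interval containing $I^*_k$ if $h_k=1$.
Consequently no point of a shadow is ripe, and every non-ripe point $(y,s)$ lies in
some $\bS_j$ with $\theta_j(y)<s$.

No point of a wall is ripe either. This is clear before time $1$. On
$\{X_k\}\times(T_k,T_k+\frac13)$, we have $H>0$ if $\frac12\leq h_k<1$, and
$Z\leq\frac56$ otherwise. Rule (A1) follows, and with it local finiteness.

If $x$ is an endpoint of $I_k$, the definition of $J_k$ gives non-ripe points
$(y,\theta_k(y))$ with $y$ equal or arbitrarily close to $x$. They lie in the closed
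set $\bigcup_{j\neq k}\bS_j$, which proves (A2). Rule (A3) follows from \eqref{Z},
since $I_j$ and $J_j$ differ only at endpoints.

\step2 Now let an admissible family be given. By Step 1 and Proposition \ref{unique},
any LFFP$(p)$ has this family. So $H$ is given by \eqref{H}, and $Z(x)$ grows at unit
speed up to $1$ and is reset to $0$ exactly at the times $\theta_k(x)$ such that
$h_k=1$, $x\in I_k$ and $(x,\theta_k(x))$ is ripe. By local finiteness, this recipe
determines $Z(x)$ chronologically for each $x$. This proves uniqueness.

For existence, define $H$ and $Z$ by the same recipe. A non-ripe point $(x,t)$ then
satisfies $x\in I_j$ and $0<t-\theta_j(x)<h_j$ for some $j$. It cannot be of the form
$(x,\theta_k(x))$ with $x$ interior to $I_k$, since a point of $I_j^*$ close to $x$
would violate (A1). So $k$ causes a reset at every interior point of $I_k$. By Lemma
\ref{struct}(i)--(ii), it follows that no point of a shadow is ripe and that
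$Z_{T_k-}(X_k)=\zeta(X_k,T_k)=h_k$. This gives the equation for $H$, and
$J_k=\emptyset$ when $h_k<1$. When $h_k=1$, (A2) and Lemma \ref{struct}(iii) show that
$J_k$ does not extend beyond $I_k$. Thus $J_k$ is exactly the set where $k$ causes a
reset, which gives the equation for $Z$.
\end{proof}

Call $(x,t)$ \emph{typical} if $t>0$, $x$ is not a node, and neither $t$ nor $t-1$
belongs to the countable set $(V\setminus\{0\})\cup\{\theta_j(x):j\geq1\}$. A
deterministic point with $t>0$ is a.s.\ typical. Put
\[O_t=\Big\{y:(y,t)\in\bigcup_{j\geq1}\bS_j\Big\},\qquad
O^*_t=\Big\{y:(y,t)\in\bigcup_{j\geq1}S_j\Big\}.\]

\begin{lem}\label{read}
Consider a LFFP$(p)$, its admissible family and a typical point $(x,t)$. Then $(x,t)$
is regular, $Z_t(x)=\zeta(x,t)$, and $O_t$ is the closure of $O^*_t$. If $Z_t(x)<1$,
then $D_t(x)=\{x\}$. If $Z_t(x)=1$, then $t\geq1$, $x\notin O_t$, and $D_t(x)$ is the
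closure of the component of $\rr\setminus O_t$ containing $x$.
\end{lem}

\begin{proof}
Since $x$ is not a node, it is not an endpoint. With \eqref{Z}, this gives the first
two claims.

The set $O_t$ is closed by local finiteness. Let $(y,t)\in\bS_j$ with $j\geq1$, and let
$d=t-\theta_j(y)$. If $0<d<h_j$, the points of $I^*_j$ near $y$ belong to $O_t^*$. If
$d\in\{0,h_j\}\subset V\cup\{1\}$, typicality gives $\theta_j(y)\notin V$. Then $p>0$
and $y$ is not a node, so $y$ is interior to $I_j$ and $\theta_j$ is strictly monotone
near $y$. Again $y$ is a limit of points of $O^*_t$.

The case $Z_t(x)<1$ is immediate. If $Z_t(x)=1$, then $t\geq1$, and $x\notin O_t$
because $t-\theta_j(x)\notin\{0,1\}$ for $j\geq1$. For $t\geq1$, \eqref{Z} and
\eqref{H} show that $\{y:Z_t(y)<1\text{ or }H_t(y)>0\}$ lies between $O^*_t$ and $O_t$.
This identifies $D_t(x)$.
\end{proof}

\section{Propagation lemmas}\label{estimates}
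From now on we condition on the marks and use the accelerated time. Thus seeds fall at
rate $a$, clocks ring at rate $v$, and the $k$th match falls at time $T_k$. We write
w.h.p.\ for ``with probability tending to $1$''.

\subsection{Occupation of vacant zones}
A site is \emph{barren} during $[s,t]$ if it receives no seed in this period. For
convenience we let seeds fall at negative times too, with no effect.

\begin{lem}\label{seeds}
Let $s<t$ and $A>0$, and let $c$ be a deterministic site, which may depend on $\la$.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item The distance from $c$ to the nearest site $i\geq c$ that is barren during $[s,t]$
is $\approx\la^{-(t-s)}$ in probability. The same holds for $i\leq c$.
\item If $\rho$ is the proportion of sites of $[c-m,c+m]$ that are barren during
$[s,t]$, then $1\wedge(-a^{-1}\log\rho)\to1\wedge(t-s)$ in probability.
\item W.h.p., no site of $[-An,An]$ is barren during $[0,1]$.
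\end{enumerate}
\end{lem}

\begin{proof}
Sites are barren independently, with probability $\la^{t-s}$. So the distance in (S1)
is geometric with this parameter. If $t-s<1$, then $m\la^{t-s}\to\infty$, and
$\rho/\la^{t-s}\to1$ in probability by Chebyshev's inequality. The case $t-s\geq1$ of
(S2) follows by monotonicity. Finally, (S3) holds because $n\la\to0$.
\end{proof}

\subsection{Propagation of a fire}
A burning tree was ignited by a match or by a neighbor. Following these causes
backwards, we reach a unique match $k$, and we say that the tree belongs to \emph{fire
$k$}. Its \emph{line} is the resulting nearest-neighbor walk $b_0=i_k,b_1,\dots,b_q$.
Put $t_0=T_k$, and let $t_{l+1}$ be the first ring of the clock of $b_l$ after $t_l$.
Then $b_l$ is occupied just before $t_l$, burns during $[t_l,t_{l+1})$ and is vacant at
time $t_{l+1}$.

The same recursion defines times $t_l$ for any deterministic walk from $i_k$, whether
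or not it is a line. By the strong Markov property, their increments are independent
exponential variables of rate $v$, and they are independent of the seeds.

A \emph{right runner} starts from a given site at a given time, and steps to the right
whenever the clock of its current site rings. Left runners are defined symmetrically.
\emph{A line cannot overtake a runner}, because when they share a site they leave it at
the same instant. Let $\sigma_k(i)$ be the time at which $i$ is reached by one of the
two runners started from $(i_k,T_k)$. Fire $k$ cannot ignite $i$ before $\sigma_k(i)$.
The discrete analogue of $J_k$ is
\begin{multline*}
B_k=\{i\in\zz:\text{ each site $i'$ between $i_k$ and $i$, both included,}\\
\text{is occupied just before $\sigma_k(i')$}\}.
\end{multline*}
It is empty or is an interval containing $i_k$. Each $i\in B_k$ is ignited by fire $k$
at time $\sigma_k(i)$.

\begin{lem}\label{prop}
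Fix $k\geq1$, $T>0$ and $\e>0$. The following hold w.h.p.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item A runner with a deterministic starting point makes at most $2Tv$ steps before
time $T$. Moreover $\big|\sigma_k(i)-T_k-|i-i_k|/v\big|\leq\e$ whenever
$|i-i_k|\leq Tv$.
\item (In $\cR(p)$, and in $\cR(\infty,z_0)$ with $z_0>0$.) If a tree of fire $k$ is
burning on the site $i$ at a time $t\leq T$, then $i\in B_k$ and
$\sigma_k(i)\leq t\leq\sigma_k(i)+\e$.
\item (In $\cR(p)$.) The set of times $t\leq T$ at which some site within distance
$\la^{-9/10}$ of $i_k$ is burning has measure at most $\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (P1) is the law of large numbers for a Poisson process of rate $v\to\infty$.

For (P2), note that $a/\pi\to0$ in these regimes. Let $Q=\lceil(T+1)v\rceil$. W.h.p.,
neither runner from $(i_k,T_k)$ makes $Q$ steps before time $T$. For each direction and
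each $q\in\{1,\dots,Q\}$, consider the walk which goes straight for $q$ steps and then
steps back, so that $b_{q+1}=b_{q-1}$. Let $\gamma=t_{q+2}-t_{q-1}$. Then
$\E[\gamma^2]=12/v^2$, so $\gamma>\e$ has probability at most $12/(v\e)^2$.

For this walk to be a line, a seed must fall on $b_{q-1}$ during $(t_q,t_{q+1})$. If
$q=1$, this has probability at most $a/v=1/\pi$. If $q\geq2$ and the line has one more
step, a second seed must fall on $b_q$ or on $b_{q-2}$ during $(t_{q-1},t_{q+2})$. The
probability that both seeds fall is at most $2a^2\E[\gamma^2]=24/\pi^2$. The sum of all
these bounds is at most
\[\frac2\pi+2Q\Big(\frac{24}{\pi^2}+\frac{12}{v^2\e^2}\Big)\longrightarrow0.\]
So w.h.p.\ the line of every tree of fire $k$ ignited by time $T$ is straight, or is
straight with one final step back. In either case there is $q\leq Q$ such that the tree
stands on $i=b_{q-1}\in B_k$ and burns within $[t_{q-1},t_{q+2}]$. This interval starts
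at $\sigma_k(i)$ and has length at most $\e$.

For (P3), observe that a burning site becomes vacant at rate $v$, and that each such
transition uses up a seed. Hence the expected time that a site spends burning before
$T$ is at most $aT/v=T/\pi$. In the regime $\cR(p)$ we eventually have
$\pi\geq n/((p+1)a)$, so $\la^{-9/10}/\pi\to0$. Markov's inequality concludes the
proof.
\end{proof}

\subsection{Reduction to a deterministic problem}\label{reduction}
Fix the position $x_0$ at which the process is observed. It suffices to prove
convergence in probability conditionally on the marks. For this, it suffices to extract
from any sequence of parameters a subsequence along which the convergence is almost
sure.

Consider Lemmas \ref{seeds} and \ref{prop} for rational $s,t,A,T,\e$, for all $k$, for
the centers $c=i_k$, $c=\lfloor nx_0\rfloor$ and $c=\lfloor nr\rfloor$ with $r\in\qq$,
and for the runners started from $(i_k,T_k)$ or $(\lfloor nr\rfloor,0)$. These are
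countably many statements. By the Borel--Cantelli lemma and a diagonal extraction, there
is a subsequence along which, a.s., all the limits hold and each of the w.h.p.\ events
holds eventually. By monotonicity, (S1) and (S2) then hold for all real $s<t$.

\emph{In the rest of the paper we fix such a subsequence and such an outcome.}
Statements about the discrete process are meant to hold far enough along the sequence,
and sites may depend on the term of the sequence. We shall prove the following.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item For each $T$, the intervals $D_t^{\la,\pi}(x_0)$, $t\leq T$, stay in a fixed
bounded set.
\item The fixed-time convergences in the theorem hold at $(x_0,t)$ for all $t>0$ outside
a countable set $\cE$. This set depends only on $x_0$ and the marks, and a
deterministic $t>0$ is a.s.\ not in $\cE$.
\end{enumerate}
The case $t=0$ is trivial, so (C2) gives the fixed-time statements. The integrated
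statements follow from (C1), (C2) and dominated convergence.

\section{Localization of the $(\la,\pi)$-FFP}\label{loc}
In this section we work in the regime $\cR(p)$, $p\in[0,\infty)$. We show that the
walls are present in the discrete process, whatever the distant matches do.

\begin{lem}\label{wall}
If a compact segment $\{w\}\times E$ is contained in a wall, there are sites $i$ with
$i/n\to w$ which are vacant throughout $E$.
\end{lem}

\begin{proof}
For $w\in\zz$, take the site nearest to $nw$ which is barren during $[0,\frac23]$, and
use (S1).

Let now $w=X_k$ with $T_k>\frac12$. Let $i_-$ and $i_+$ be the nearest sites on either
side of $i_k$ which are barren during $[T_k-\frac12,T_k+\frac13]$. Let $i_*\geq i_k$ be
the nearest site which is barren during $[T_k,T_k+\frac13]$. By (S1),
$|i_\pm-i_k|\approx\la^{-5/6}$, $i_*-i_k\approx\la^{-1/3}$, and no site of $[i_k,i_*]$
is barren during $[T_k-\frac25,T_k]$. Since $i_+-i_-=o(n)$, no match falls in
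$[i_-,i_+]$ before $T_k$. By (P3), there are times $s\in(T_k-\frac12,T_k-\frac25)$ and
$s'\in(T_k,\min E)$ at which nothing burns in $[i_-,i_+]$.

If $i_-$ or $i_+$ burns at some time in $[s,s']$, it is vacant throughout
$[s',T_k+\frac13]$ and we are done. Otherwise nothing burns in $[i_-,i_+]$ during
$[s,T_k)$, so $[i_k,i_*]$ is fully occupied when the match falls. Each site of this
interval that burns during $[T_k,s']$ goes out before $s'$, and by then its right
neighbor in the interval has been ignited. By induction $i_*$ burns during $[T_k,s']$,
and it is vacant throughout $[s',T_k+\frac13]$.
\end{proof}

\begin{cor}\label{finite}
For all $A,T>0$, the trees burning in $[-An,An]$ by time $T$ belong to a fixed finite
set of fires. Moreover {\rm(C1)} holds.
\end{cor}

\begin{proof}
Take a pyramid containing $[-A,A]\times[0,T]$, and replace each of its sides by the
vacant site given by Lemma \ref{wall}. A line ending in $[-An,An]$ by time $T$, when
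followed backwards, stays between these vacant sites. So it comes from a mark in
$[u_0-1,w_0+1]\times[0,T]$. If $A>|x_0|$, the same sites enclose the cluster of
$\lfloor nx_0\rfloor$ at all times $t\leq T$.
\end{proof}

\section{Convergence in the regime $\cR(\infty,z_0)$}\label{slow}
Here $v=o(n)$ and $v\approx\la^{-z_0}$, so different fires do not meet. We may assume
that the $X_k$ are distinct and differ from $x_0$, and that no $T_k$ equals $z_0$.

\begin{proof}[Proof of Theorem \ref{thinf}]
We work on $[0,T]$, with $T>2$ arbitrary, and take $\cE=\{T_k,2T_k:k\geq1\}$.

\step1 Suppose that sites $i$ with $i/n\to y$ burn by time $T$. Then $y=X_k$ for some
$k$, and the burning trees belong to fire $k$. Indeed, choose rationals $r<y<r'$ such
that $[r,r']\times[0,T]$ contains no mark with a position other than $y$. By (P1), the
right runner from $(\lfloor nr\rfloor,0)$ and the left runner from
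$(\lfloor nr'\rfloor,0)$ move by $o(n)$. Lines cannot overtake them, so the match fell
between their starting sites.

In particular, if $i-i_k=o(n)$ and $\sigma_k(i)\leq T$, then $i$ is occupied just before
$\sigma_k(i)$ if and only if it has received a seed since time $0$.

\step2 Let $z_0<T_k<T$. Before time $T$, the right runner from $(i_k,T_k)$ moves by at
most $2Tv\approx\la^{-z_0}$. By (S1), none of the sites it visits is barren during
$[0,T_k]$, so they all belong to $B_k$. Hence at all times in $[T_k,T]$ there is a
burning site within distance $o(n)$ of $i_k$.

\step3 Let $T_k<z_0$ and choose $z\in(T_k,z_0)$. By (P1), $\sigma_k(i)\to T_k$ uniformly
over $|i-i_k|\leq\la^{-z}$. Step 1 and (S1), applied to $[0,T_k]$ and to
$[0,T_k+\delta]$ for small $\delta>0$, give $|B_k|\approx\la^{-T_k}$. By (P2), fire $k$
burns exactly the sites of $B_k$ and is out at time $T_k+o(1)$.

We apply (S1) again. If $T_k<t<2T_k$, then $B_k$ contains a site which is barren during
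$[T_k,t]$, hence vacant from time $T_k+o(1)$ to time $t$. If $2T_k<t\leq T$, then for
small $\delta$ no site of $B_k$ is barren during $[T_k+\delta,t]$, so $B_k$ is fully
occupied at time $t$.

\step4 We prove (C2). If $t<1$, the cluster of $\lfloor nx_0\rfloor$ is enclosed by two
sites at distance $o(n)$ which are barren during $[0,t]$.

Let $t\in[1,T)\setminus\cE$. If $Y_t(y)>0$, Steps 2 and 3 give sites $i$ with $i/n\to y$
which are not occupied at time $t$. Conversely, suppose that such sites exist along a
subsequence. By (S3) they have been ignited, so $y=X_k$ with $T_k<t$ by Step 1. If
$T_k<z_0$, Step 3 forces $t<2T_k$. Thus $Y_t(y)>0$. It follows that
$D^{\la,\pi}_t(x_0)\to D_t(x_0)$.

For (C1), choose on each side of $x_0$ a mark with $T_k\in(\frac34,\frac45)$ and a mark
with $T_k\in(1,\frac54)$. By Steps 2 and 3, they bound the cluster during
$[\frac56,\frac43]$ and $[\frac43,T]$ respectively. Barren sites bound it during
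$[0,\frac56]$.
\end{proof}

\section{Convergence in the regime $\cR(p)$, for $p\geq0$}\label{fast}
By a diagonal argument, any subsequence has a further subsequence along which, for
every $k\geq1$, the endpoints of $(B_k\cup\{i_k\})/n$ converge in $[-\infty,\infty]$ and
$\ell(B_k)$ converges in $[0,1]$. Let $I_k\subset\rr$ be the limit interval and let
$h_k=\lim\ell(B_k)$. With $I_0=\rr$ and $h_0=1$, this is a family. We work along such a
subsequence and show that the family is admissible.

\subsection{Heart of the proof}
For the initial state we put $i_0=0$, $B_0=\zz$ and $\sigma_0\equiv0$. By (P1),
\[\sigma_j(i)=\theta_j(i/n)+o(1)\quad\text{uniformly over }|i|\leq An.\]
With (P2) and Corollary \ref{finite}, this gives the following description of any box
$[-An,An]\times[0,T]$.
\begin{itemize}
\item[$(*)$] Only a fixed finite set of fires is present. Fire $j$ burns only sites of
$B_j$. Each $i\in B_j$ is ignited by it at time $\sigma_j(i)$, and burns because of it
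only at times $\theta_j(i/n)+o(1)$, uniformly in $i$.
\end{itemize}

\begin{lem}\label{inside}
If $(x,t)\in S_j$, there are $\delta>0$ and sites $i$ with $i/n\to x$ which are vacant
throughout $[t-\delta,t+\delta]$. Consequently {\rm(A1)} holds.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that $\theta_j(x)<t-\delta$ and such that the interval
$E=[\theta_j(x)-\delta,t+\delta]$ has length $z<h_j$. By $(*)$, it is enough to find
sites $i\in B_j$ with $i/n\to x$ which are barren during $E$.

Suppose first that $x$ is interior to $I_j$. By (S1) there is a barren site within
distance $o(n)$ of $nr$ for every $r\in\qq$. So the barren site nearest to $nx$ is at
distance $o(n)$ from it, and belongs to $B_j$. Suppose next that $I_j=\{X_j\}$. The
nearest barren sites on the two sides of $i_j$ are at distance $\approx\la^{-z}$. Since
$\ell(B_j)\to h_j>z$, one of them belongs to $B_j$.

Now let $x$ be interior to $I_k$. Any sites $i$ with $i/n\to x$ belong to $B_k$, and so
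burn at time $\theta_k(x)+o(1)$. By the above and by Lemma \ref{wall},
$(x,\theta_k(x))$ is in no shadow and on no wall.
\end{proof}

\begin{lem}\label{outside}
Suppose that the site $i$ is not occupied at time $s$, where $(i/n,s)\to(x,t)$. Along a
subsequence, the last fire to have ignited $i$ by time $s$ has a fixed index $j$, with
$j=0$ if there is none. Then $i\in B_j$ and $(x,t)\in\bS_j$. Consequently {\rm(A2)}
holds.
\end{lem}

\begin{proof}
By $(*)$, we can fix $j$, and we have $i\in B_j$, $x\in I_j$ and $t\geq\theta_j(x)$.
Suppose that $t>\theta_j(x)+h_j$. For small $\delta$, the site $i$ is then vacant, hence
barren, during $[\theta_j(x)+\delta,t-\delta]$, and this interval has length $z>h_j$. So
$|i-i_j|\geq\la^{-z+o(1)}$ by (S1). But $|i-i_j|$ is at most $|B_j|$ and is $O(n)$, so
it is at most $\la^{-h_j+o(1)}$. This is a contradiction.

Now let $x\in\rr$ be, say, the right endpoint of $I_k$, and let $i$ be the smallest site
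of $[i_k,\infty)\setminus B_k$. Then $i/n\to x$, and $i$ is not occupied just before
$\sigma_k(i)=\theta_k(x)+o(1)$. Therefore $(x,\theta_k(x))\in\bS_j$ for some $j$ with
$i\in B_j$. In particular $j\neq k$.
\end{proof}

The next lemma gives both the heights and the limits of $Z^{\la,\pi}$ and $W^{\la,\pi}$.

\begin{lem}\label{age}
Let $(x,t)$ be regular.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $(x,t)=(X_k,T_k)$, then $\ell(B_k)\to\zeta(x,t)$. Thus {\rm(A3)} holds.
\item If $x=x_0$ and $t\neq\theta_j(x)$ for all $j\geq0$, then $W_t^{\la,\pi}(x)$ and
$Z^{\la,\pi}_t(x)$ tend to $\zeta(x,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau=\max\{\theta_j(x):x\in I_j,\ \theta_j(x)<t\}$, which exists by local
finiteness. Put $z=t-\tau$, so that $\zeta(x,t)=1\wedge z$. By regularity, $x$ is
interior to an interval $I_j$ that attains the maximum. A fire $j$ with $x\notin I_j$
stays at a distance at least of order $n$ from $nx$. A fire $j$ with $x\in I_j$, other
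than $k$ in case (i), has $\theta_j(x)\leq\tau$ or $\theta_j(x)>t$; in case (i) this
uses \eqref{gen}.

By $(*)$, for every small $\delta>0$ there is thus $\e>0$ with the following property.
Each site $i$ with $|i/n-x|\leq\e$ is vacant at some time in
$[\tau-\delta,\tau+\delta]$, and does not burn during $[\tau+\delta,t+\delta]$, except
through fire $k$ in case (i). In that case we also take $\e$ so small that
$\sigma_k(i)\in[t,t+\delta]$.

Call such a site \emph{full} if it is occupied just before $\sigma_k(i)$ in case (i), or
at time $t$ in case (ii). Then
\begin{equation}\label{sandwich}
i\text{ barren during }[\tau-\delta,t+\delta]\ \Longrightarrow\ i\text{ not full}
\ \Longrightarrow\ i\text{ barren during }[\tau+\delta,t-\delta].
\end{equation}
Let $C$ be $B_k$ in case (i), and the cluster of $\lfloor nx\rfloor$ at time $t$ in case
(ii). Within the window $|i/n-x|\leq\e$, the set $C$ is the largest interval of full
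sites around $i_k$, respectively $\lfloor nx\rfloor$. By \eqref{sandwich} and (S1), all
limit points of $\ell(C)$ lie between $1\wedge(z-2\delta)$ and $1\wedge(z+2\delta)$. In
case (ii) the same is true of $Z_t^{\la,\pi}(x)$, by \eqref{sandwich} and (S2), since
$m=o(n)$. It remains to let $\delta\to0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thp}]
By Lemmas \ref{inside}, \ref{outside} and \ref{age}, every subsequential limit
$(I_k,h_k)_{k\geq0}$ is admissible. In particular an admissible family exists, so there
is a unique LFFP$(p)$ by Proposition \ref{equiv}. By Proposition \ref{unique}, all
subsequential limits equal the family of this LFFP$(p)$. The three lemmas therefore
apply, with this family, to the whole sequence fixed in Section \ref{reduction}.

Corollary \ref{finite} gives (C1). For (C2), we may assume that $x_0$ is not a node, and
we let $\cE$ be the set of $t>0$ such that $(x_0,t)$ is not typical. Let $t>0$ with
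$t\notin\cE$. By Lemmas \ref{read} and \ref{age}(ii), both $Z^{\la,\pi}_t(x_0)$ and
$W^{\la,\pi}_t(x_0)$ tend to $Z_t(x_0)$.

If $Z_t(x_0)<1$, the convergence of $W^{\la,\pi}_t(x_0)$ shows that the cluster has
$o(n)$ sites. So $D^{\la,\pi}_t(x_0)\to\{x_0\}=D_t(x_0)$.

If $Z_t(x_0)=1$, then $t\geq1$. Consider the rescaled positions $i/n$ of the sites which
are not occupied at time $t$. By Lemma \ref{inside}, every point of $O_t^*$ is a limit
of such positions, and hence so is every point of its closure $O_t$. Conversely, every
finite limit point of such positions belongs to $O_t$ by Lemma \ref{outside}, because
(S3) excludes the case $j=0$. Therefore $D^{\la,\pi}_t(x_0)$ converges to the closure of
the component of $\rr\setminus O_t$ containing $x_0$. By Lemma \ref{read}, this is
$D_t(x_0)$.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{9}

\bibitem{vdbj} J. van den Berg and A. A. J\'arai, On the asymptotic density in a
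one-dimensional self-organized critical forest-fire model, \emph{Comm. Math. Phys.} 253
(2005), 633--644.

\bibitem{bv} S. Bhattacharya and S. Volkov, Forest fire model on $\zz_+$ with delays,
arXiv:2411.13419 (2024).

\bibitem{bf} X. Bressaud and N. Fournier, Asymptotics of one-dimensional forest fire
processes, \emph{Ann. Probab.} 38 (2010), 1783--1816.

\bibitem{bfnew} X. Bressaud and N. Fournier, One-dimensional general forest fire
processes, \emph{M\'em. Soc. Math. Fr.} 132 (2013).

\bibitem{bp} R. Brouwer and J. Pennanen, The cluster size distribution for a forest-fire
process on $\zz$, \emph{Electron. J. Probab.} 11 (2006), 1133--1143.

\bibitem{ds} B. Drossel and F. Schwabl, Self-organized critical forest-fire model,
\emph{Phys. Rev. Lett.} 69 (1992), 1629--1632.

\bibitem{h} C. L. Henley, Self-organized percolation: a simpler model, \emph{Bull. Amer.
Phys. Soc.} 34 (1989), 838.

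\bibitem{lc} J.-M. Le Cousin, Asymptotics of one dimensional forest fire process with
non instantaneous propagation, arXiv:1503.03819 (2015).

\bibitem{ss} T. Schreiber and N. Soja, Limit theory for planar Gilbert tessellations,
arXiv:1005.0023 (2010).

\end{thebibliography}
\end{document}
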